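\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{The Full Series of Scattering Resonances Induced by a Spatially Modulated Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical solutions have shown that an optical standing wave coupling the open and closed channels of two atoms creates a sequence of bound states, some of which cause scattering resonances. We treat the whole sequence analytically, for a zero-range interaction with negative background scattering length. Every periodic pattern of two or more beams produces infinitely many resonances, whose strengths decay at least as a stretched exponential if and only if the pattern has no node. For a standing wave, the poles and zeros of the effective scattering length are exactly the thresholds of even and odd molecules. We prove a strong-coupling law, uniform in the background scattering length, that gives the position and strength of every high resonance. The strength of the $k$th resonance falls as $k^{-3/2}$ or $k^{-11/5}$ in the two limiting regimes. For a weak background interaction, the resonant states are precisely the 2nd, 6th, 10th, and so on.
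\end{abstract}
\maketitle

Light can tune a Feshbach resonance (FR) on length scales that magnetic fields cannot reach. Spatial control of the interaction has been demonstrated in Yb and Cs condensates and in a Li Fermi gas \cite{Kyoto,Clark,Thomas}. When the light varies on the scale of its wavelength, the center-of-mass motion of a colliding pair no longer separates from its relative motion. The scattering length then cannot be read off from the local intensity.

In this letter we determine how such a pair scatters at threshold for arbitrarily large laser amplitude. We show how many resonances there are, which bound states cause them, where they lie, and how strong they are. The nodes of the light field turn out to control the answer. For a standing wave they lead to a law of the kind that Gribakin and Flambaum found for deep van der Waals potentials \cite{GF}, with different phases and exponents.

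The model is due to Qi and Zhai \cite{QZ}. Solving it numerically for one set of parameters, they found that the second and sixth bound states cause resonances, the latter being narrower. They explained that a resonant state needs a zero-momentum component. Zhang, Liu and Hu computed five resonances in a related scheme with a modulated molecular energy, where odd states also fail to resonate \cite{ZLH}. Towers of states or resonances are known in other problems with coupled center-of-mass motion: a scattering length linear in position \cite{NL}, and scattering from a trapped atom \cite{MC}. To our knowledge, no law for the positions, strengths or ordering of the full series in the model of Ref.~\cite{QZ} has been given.

{\it Zero-range Two-channel Model.} We set $\hbar=m=1$ and write ${\bf R}$, ${\bf r}$ for the center-of-mass and relative coordinates. The inter-channel coupling is $\Omega f({\bf R})$. Here $f=\sum_j f_je^{i{\bf K}_j\cdot{\bf R}}$ is a finite sum of plane waves whose wave vectors lie in a lattice of rank $d\le3$.

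The open-channel wave function obeys $(-\nabla_{\bf R}^2/4-\nabla_{\bf r}^2-E)\psi=0$ for $r>0$, and $\psi\to\xi({\bf R})/r-\chi({\bf R})$ as $r\to0$. The closed channel is one molecular level of energy $\epsilon>0$, with wave function $\phi({\bf R})$. The channels are coupled by
\begin{align}
&\chi=-\alpha\xi+\sqrt\lambda\,f\phi,\nonumber\\
&(\epsilon-E-\nabla^2_{\bf R}/4)\phi=\sqrt\lambda\,f^*\xi,\label{model}
\end{align}
where $\alpha=-1/a_\text{bg}>0$ and $\lambda=\alpha\epsilon(\Omega/\Omega_0)^2$. This is the zero-range form of the model of Ref.~\cite{QZ}. For $f=1$ it gives their uniform result $a_\text{s}=a_\text{bg}/(1-\Omega^2/\Omega_0^2)$.

We work at zero crystal momentum. A bound state is
\begin{equation}
\psi=\sum_{\bf p}\xi_{\bf p}e^{i{\bf p}\cdot{\bf R}}\frac{e^{-r\sqrt{p^2/4-E}}}{r},\label{Bloch}
\end{equation}
with ${\bf p}$ in the lattice. Define the diagonal operators
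\begin{equation}
A(p)=\alpha+|p|/2,\qquad B(p)=\epsilon+p^2/4 .
\end{equation}
A state is at threshold when $A\xi=\lambda fB^{-1}f^*\xi$. The thresholds $\lambda_1\le\lambda_2\le\dots$ are therefore the inverse eigenvalues of the compact, positive and injective operator
\begin{equation}
T=A^{-1/2}fB^{-1}f^*A^{-1/2}.\label{T}
\end{equation}
The eigenvalues of the same operator at $E<0$ increase continuously with $E$ and vanish as $E\to-\infty$. Hence one new bound state appears at each $\lambda_j$.

In the zero-energy scattering state, the ${\bf p}=0$ term of Eq.~(\ref{Bloch}) is replaced by $\xi_0(1/r-1/a_\text{eff})$. This defines the same $a_\text{eff}$ as in Ref.~\cite{QZ}. Equation (\ref{model}) becomes
\begin{equation}
(A-\lambda fB^{-1}f^*)\xi=-(\xi_0/a_\text{eff})|0\rangle.\label{scat}
\end{equation}

{\it Results 1 -- Arbitrary Laser Pattern:} Let $v_j$ be orthonormal eigenvectors of $T$, and let $w_j=|\langle0|v_j\rangle|^2$. Inverting Eq.~(\ref{scat}) gives
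\begin{equation}
\frac{a_\text{eff}}{a_\text{bg}}=\langle0|\frac1{1-\lambda T}|0\rangle=\sum_j\frac{w_j}{1-\lambda/\lambda_j},\label{poles}
\end{equation}
with $\sum_jw_j=1$. A spectral expansion of this kind was used in Ref.~\cite{MC}. We call $w_j$ the strength of the resonance at $\lambda_j$. Three statements hold.

(i) A single plane wave gives one resonance. Two or more plane waves give infinitely many.

(ii) If $f$ has no zero, then $w_j\le C\exp(-c\lambda_j^{1/3})$ for some $C,c>0$, and
\begin{equation}
\sum_jw_j\lambda_j=\alpha\left\langle\frac{\epsilon}{|f|^2}+\frac{|\nabla f|^2}{4|f|^4}\right\rangle_\text{cell}.\label{sumrule}
\end{equation}

(iii) If $f$ has a zero, then $\sum_jw_j\lambda_j=\infty$, and the bound in (ii) fails.

To prove (i), note that $T$ is diagonal for a single wave. Otherwise, choose a direction along which the ${\bf K}_j$ have distinct projections, and let ${\bf K}_\pm$ be the two extreme ones. The component of $T^n|0\rangle$ that lies furthest along this direction is at $n({\bf K}_+-{\bf K}_-)$. Its coefficient is a single product of nonzero factors. The vectors $T^n|0\rangle$ are thus linearly independent, so $|0\rangle$ overlaps infinitely many eigenspaces of $T$. Statements (ii) and (iii) are proved in Appendix A.

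{\it Results 2 -- Poles and Zeros in a Standing Wave:} From now on $f=\cos Kx$, in units where $K=1$, and $g=\sqrt\lambda/2$. The light changes the momentum $n$ by $\pm1$ whenever it changes the channel. There are thus two independent sectors, $s=0,1$, in which the open channel occupies the sites $n\equiv s$ (mod 2).

Write $u_n=\xi_n$, $d_n=A(n)$ on open sites, and $u_n=\phi_n$, $d_n=B(n)$ on closed sites. At threshold,
\begin{equation}
d_nu_n=g(u_{n-1}+u_{n+1}).\label{chain}
\end{equation}
Each sector splits by parity, $u_{-n}=\pm u_n$. We denote the four series of thresholds by $\lambda^{s\pm}_k$, with $k=1,2,\dots$.

The decaying solution of Eq.~(\ref{chain}) for $n\ge1$ is unique up to a factor. In the sector $s=0$, Eq.~(\ref{scat}) gives $1/a_\text{eff}=-\alpha+2gu_1/u_0$, or
\begin{equation}
\frac1{a_\text{eff}}=-\alpha+\cfrac{2g^2}{B(1)-\cfrac{g^2}{A(2)-\cfrac{g^2}{B(3)-\cdots}}}.\label{cf}
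\end{equation}

In each of the four classes, $T$ is a trace-class Jacobi matrix on the open sites $n\ge0$, with positive off-diagonal elements. The $0-$ matrix is the $0+$ matrix with its first site deleted. The $1+$ matrix is the $1-$ matrix with its first diagonal element increased. Both operations interlace the spectrum strictly \cite{Teschl}, so
\begin{equation}
\lambda_k^{s+}<\lambda_k^{s-}<\lambda_{k+1}^{s+}.\label{interlace}
\end{equation}
Cramer's rule applied to Eq.~(\ref{poles}) now yields
\begin{equation}
a_\text{eff}=a_\text{bg}\prod_{k=1}^\infty\frac{1-\lambda/\lambda_k^{0-}}{1-\lambda/\lambda_k^{0+}}.\label{product}
\end{equation}
Every $0+$ state therefore causes a resonance, and no other state does. Moreover, each $0-$ state appears exactly where $a_\text{eff}$ crosses zero.

The parameters of Ref.~\cite{QZ} are $\epsilon=0.05$ and $\alpha=100$. Truncating Eq.~(\ref{cf}) at $B(9)$, elementary arithmetic places the first two resonances at $\Omega/\Omega_0=2.81$ and $9.80$. Ref.~\cite{QZ} reports $2.64$ and $9.20$ for a square well of range $0.1|a_\text{bg}|$. The two pairs differ by a common factor of about $1.065$, so their ratios agree.

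{\it Results 3 -- Strong-coupling Law:} A molecule at threshold has a local momentum $p(x)$ given by $A(p)B(p)=\lambda\cos^2x$. We set $p(x)=0$ where this has no positive solution. Its action from an antinode to a node is
\begin{equation}
S(\lambda)=\int_0^{\pi/2}p(x)\,dx=\int_0^N\arccos\kappa(p)\,dp,\label{S}
\end{equation}
where $\kappa=\sqrt{AB/\lambda}$ and $\kappa(N)=1$.

This picture fails near a node, at momenta of the order of $p_*$ defined by $p_*^4A(p_*)=4\lambda$. Put $t=p/p_*$ and $\theta=\alpha/A(p_*)$. The node is described by
\begin{equation}
U'=-t^2V,\quad V'=\eta U,\quad \eta=\theta+(1-\theta)t .\label{node}
\end{equation}
Let $\rho=t^2/\eta$ and $\zeta=\int_0^t t'\sqrt{\eta(t')}\,dt'$. Denote by $(\mathcal U,\mathcal V)$ the solution that behaves as $(\rho^{1/4},-i\rho^{-1/4})e^{i\zeta}$ at large $t$. We follow its phases continuously inward from $\arg\mathcal U\simeq\zeta$ and $\arg\mathcal V\simeq\zeta-\pi/2$, and define
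\begin{align}
&\gamma_-=\frac\pi4+\arg\mathcal U(0),\qquad\gamma_+=-\frac\pi4-\arg\mathcal V(0),\nonumber\\
&\bar a=\frac{|\mathcal U(0)/\mathcal V(0)|}{p_*A(p_*)}.\label{gamma}
\end{align}
Appendix B shows that $\gamma_\pm$ are continuous functions of $\theta\in[0,1]$, and that
\begin{equation}
\pi/2<\gamma_++\gamma_-<\pi .\label{ineq}
\end{equation}

Our main result, proved in Appendix C, is the following. Fix $\epsilon>0$. As $S\to\infty$, uniformly in $\alpha>0$,
\begin{equation}
a_\text{eff}=\bar a\,\frac{\sin(S+\gamma_-)+o(1)}{\sin(S-\gamma_+)+o(1)}.\label{law}
\end{equation}
As $k\to\infty$, again uniformly in $\alpha$, the thresholds satisfy
\begin{align}
S(\lambda_k^{1+})&=(k-\tfrac12)\pi-\gamma_-+o(1),\nonumber\\
S(\lambda_k^{0+})&=(k-1)\pi+\gamma_++o(1),\nonumber\\
S(\lambda_k^{0-})&=k\pi-\gamma_-+o(1),\nonumber\\
S(\lambda_k^{1-})&=(k-\tfrac12)\pi+\gamma_++o(1).\label{quant}
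\end{align}
The strength of the $k$th resonance is
\begin{equation}
w_k^{0+}=\frac{\alpha\bar a\,\sin(\gamma_++\gamma_-)}{\lambda\,dS/d\lambda}\bigg|_{\lambda_k^{0+}}[1+o(1)].\label{weight}
\end{equation}

At $\theta=1$ and $\theta=0$, Eq.~(\ref{node}) is solved by Bessel functions of order $\nu=3/4$ and $3/5$, respectively. Everything is then explicit, as listed in Table \ref{limits}. The law is useful even for small $k$. For the parameters above, the first column places the first two resonances at $\Omega/\Omega_0=2.63$ and $9.66$, against $2.81$ and $9.80$ from Eq.~(\ref{cf}).

\begin{table}[tbp]
\begin{ruledtabular}
\begin{tabular}{ccc}
 & $\alpha\gg k^2$ $(\theta\to1)$ & $\alpha$ fixed $(\theta\to0)$\\
\hline
$\gamma_\pm$ & $3\pi/8$ & $3\pi/10$\\
$S$ & $2\sqrt{\lambda/\alpha}$ & $c_0\lambda^{1/3}-\pi\alpha/3$\\
$\bar a$ & $c_1\alpha^{-3/4}\lambda^{-1/4}$ & $c_2\lambda^{-2/5}$\\
$S(\lambda_k^{0+})$ & $(k-5/8)\pi$ & $(k-7/10)\pi$\\
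$w_k^{0+}$ & $0.956\,(\pi k)^{-3/2}$ & $6.06\,\alpha\,(\pi k)^{-11/5}$\\
\end{tabular}
\end{ruledtabular}
\caption{Limits of the strong-coupling law for $k\to\infty$. Here $c_0=\sqrt\pi\,\Gamma(\frac56)/\Gamma(\frac43)$, $c_1=\sqrt2\,\Gamma(\frac34)/\Gamma(\frac14)$ and $c_2=(\frac52)^{1/5}\Gamma(\frac35)/\Gamma(\frac25)$.\label{limits}}
\end{table}

The law also fixes the order in which the states appear. By Eqs.~(\ref{ineq}) and (\ref{quant}), there is a $k_0(\epsilon)$ such that
\begin{equation}
\lambda_k^{1+}<\lambda_k^{0+}<\lambda_k^{0-}<\lambda_k^{1-}<\lambda_{k+1}^{1+}\label{order}
\end{equation}
for every $k\ge k_0$ and every $\alpha$.

For large $\alpha$ the remaining values of $k$ follow as well. The operator $\alpha T$ converges in norm as $\alpha\to\infty$, and the limiting threshold equation is $(\epsilon-\partial_x^2/4)\phi=(\lambda/\alpha)\cos^2x\,\phi$. On $[0,\pi/2]$ the classes $1+$, $0+$, $0-$, $1-$ have the boundary conditions NN, ND, DN, DD, where N is Neumann and D is Dirichlet. Changing N to D at $\pi/2$ strictly raises each eigenvalue. This gives the first and third inequalities of Eq.~(\ref{order}) for the finitely many $k<k_0$, once $\alpha$ exceeds some $\alpha_0(\epsilon)$. The other two are Eq.~(\ref{interlace}).

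Hence, {\it for $\alpha>\alpha_0(\epsilon)$, the $j$th bound state causes a resonance if and only if $j\equiv2$ (mod 4)}. The symmetries of the first four states in Ref.~\cite{QZ} are the first period of Eq.~(\ref{order}).

{\it Implications to Interaction Control:} First, the high resonances of a standing wave remain wide in terms of the distance from a pole to the next zero. By Eq.~(\ref{law}), this interval occupies a fraction $1-(\gamma_++\gamma_-)/\pi$ of each period in $S$. The fraction is $1/4$ for $\theta=1$ and $2/5$ for $\theta=0$. The narrowing seen in Ref.~\cite{QZ} reflects the slow decrease of $\bar a$. In the first column of Table \ref{limits}, the resonances are equally spaced in amplitude, by $\pi\Omega_0/(2\sqrt\epsilon)$.

Secondly, the balance of the two beams matters. The pattern $f=e^{ix}+be^{-ix}$ has no node if $|b|\neq1$. Any imbalance therefore eventually turns the power laws of Table \ref{limits} into the exponential suppression of Results 1.

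Thirdly, the $0-$ molecules cause no resonance, but they can still be located by a scattering measurement, at the zero crossings of $a_\text{eff}$.

{\it Final Comments:} Statement (i) and Eqs.~(\ref{interlace}) and (\ref{product}) extend to finite range. Let the open-channel Hamiltonian $h=-\nabla_{\bf r}^2+v(r)$ have no bound state or zero-energy resonance. Couple it to one closed level through a real short-range function $b(r)$. Let $\psi_0\to1-a_\text{bg}/r$ be the zero-energy solution, and put $b_0=\langle b|\psi_0\rangle\neq0$ and $F(p)=\langle b|(h+p^2/4)^{-1}|b\rangle$. Then $\xi=\langle b|\psi\rangle$ obeys
\begin{align*}
&(F^{-1}-\Omega^2fB^{-1}f^*)\xi=b_0|0\rangle/F(0),\\
&a_\text{eff}=a_\text{bg}+b_0(b_0-\xi_0)/[4\pi F(0)].
\end{align*}
This is Eq.~(\ref{poles}) with $A\propto1/F$ and $\lambda\propto\Omega^2$. Both $a_\text{eff}$ and $a_\text{bg}$ are shifted by the constant $a_\text{bg}+b_0^2/[4\pi F(0)]$. The arguments above used only that $A$ is even and bounded below by a positive number.

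The strong-coupling law, in contrast, uses the zero-range form of $A$. It applies while $1/N$ is large compared with the range of the potential. We have not treated inelastic loss or $a_\text{bg}>0$. Our proof also gives no numerical values for $k_0$ and $\alpha_0$, and no rate for the $o(1)$ terms.

{\bf Appendix A:} Here we prove (ii) and (iii). Write $T=MM^\dagger$ with $M=A^{-1/2}fB^{-1/2}$. Both $M$ and $M^\dagger$ are injective, because $f\ne0$ almost everywhere. The polar decomposition then gives
\begin{equation*}
\sum_jw_j\lambda_j=\|M^{-1}|0\rangle\|^2=\alpha\|B^{1/2}f^{-1}\|^2 ,
\end{equation*}
where the sum is finite exactly when $1/f$ lies in the Sobolev space $H^1$ of the cell. For nodeless $f$ this is Eq.~(\ref{sumrule}).

If $f({\bf R}_0)=0$, then $|1/f|\ge c/|{\bf R}-{\bf R}_0|$, which is not in $L^6$. Since $H^1\subset L^6$ for $d\le3$, the sum diverges. The product inequality for singular values, applied to $M$, gives $\lambda_j\ge cj^{3/d}$. The bound in (ii) would thus make the sum converge, so it must fail.

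Now let $f$ be nodeless. Then $1/f$ is analytic. The submultiplicative norm $\|y\|_\tau=\sum_{\bf p}|y_{\bf p}|e^{\tau|p|}$ of $1/f$ is therefore finite for some $\tau>0$. We apply
\begin{equation*}
T^{-1}=A^{1/2}(f^*)^{-1}Bf^{-1}A^{1/2}
\end{equation*}
$n$ times to $|0\rangle$, lowering the index of the norm by $\tau/3n$ at each diagonal factor. Each $A^{1/2}$ costs at most $Cn^{1/2}$, and each $B$ at most $Cn^2$. Hence
\begin{equation*}
w_j^{1/2}\lambda_j^n\le\|T^{-n}|0\rangle\|\le(Cn^3)^n .
\end{equation*}
Choosing $n=\lfloor(\lambda_j/C)^{1/3}/e\rfloor$ gives $w_j\le e^{-6n}$.

{\bf Appendix B:} Here we analyze Eq.~(\ref{node}). Put $U=\rho^{1/4}y$ and $V=\rho^{-1/4}z$, and let a dot denote $d/d\zeta$. Then
\begin{equation*}
\dot y=-z-Wy,\qquad\dot z=y+Wz,\qquad W=\frac{2-\sigma}{4t^2\sqrt\eta},
\end{equation*}
where $\sigma=(1-\theta)t/\eta\in[0,1]$. Direct differentiation gives
\begin{equation}
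\frac{d}{d\zeta}\frac1W=\frac{8+2\sigma}{2-\sigma}+\frac{4\sigma(1-\sigma)}{(2-\sigma)^2}\in[4,11].\label{W}
\end{equation}
Thus $\ddot y+y=(W^2-\dot W)y$, with $W^2-\dot W=O(\zeta^{-2})$ uniformly in $\theta$. The usual Volterra iteration yields a solution $(y,z)=(1,-i)e^{i\zeta}+O(1/\zeta)$ that is continuous in $\theta$. This defines $(\mathcal U,\mathcal V)$.

The Wronskian $\text{Im}(\mathcal U\mathcal V^*)$ equals 1. Hence neither function vanishes, and $\arg\mathcal U-\arg\mathcal V$ stays in $(0,\pi)$. Also $(\arg\mathcal U)'=t^2/|\mathcal U|^2\ge0$.

To prove Eq.~(\ref{ineq}) it remains to show that $P=\text{Re}(\mathcal U\mathcal V^*)=\text{Re}(yz^*)$ is negative at $t=0$. With $\mathcal E=|y|^2+|z|^2$ one finds
\begin{equation*}
\dot P=|y|^2-|z|^2,\quad\ddot P+4P=-2W\mathcal E,\quad\dot{\mathcal E}=-2W\dot P .
\end{equation*}
Equation (\ref{W}) gives $\dot W\le-4W^2$, and $|\dot P|\le\mathcal E$. So $G=W\mathcal E$ obeys $\dot G\le-2W^2\mathcal E<0$. Since $P$, $\dot P$ and $G$ vanish at infinity,
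\begin{align*}
P(\zeta)&=-\int_0^\infty G(\zeta+v)\sin2v\,dv\\
&\le-\int_0^{\pi/2}[G(\zeta+v)-G(\zeta+v+\tfrac\pi2)]\sin2v\,dv .
\end{align*}
Letting $\zeta\to0$ and using Fatou's lemma gives $P(0)<0$.

For $\theta=1$ and $\theta=0$, $\mathcal U$ is a positive multiple of $e^{i\pi(2\nu+1)/4}t^{3/2}H^{(1)}_\nu(\zeta)$, with $\nu=3/4$ and $3/5$. The small-argument expansion and the continuous phase of $H_\nu^{(1)}$ \cite{DLMF} give $\gamma_-=\pi\nu/2$ and
\begin{equation*}
\frac{\mathcal U(0)}{\mathcal V(0)}=e^{i\pi\nu}\Big(\frac3\nu\Big)^{2\nu}\frac{\Gamma(1+\nu)}{3\Gamma(1-\nu)} .
\end{equation*}
In the two regimes of Table \ref{limits}, $p(x)$ equals $2\sqrt{\lambda/\alpha}\cos x$ and $2(\lambda\cos^2x)^{1/3}-2\alpha/3$, respectively. The errors are bounded and tend to zero for each $x<\pi/2$. Also $\lambda\,dS/d\lambda\simeq S/2$ and $S/3$, respectively. These facts give the table.

{\bf Appendix C:} Here we prove Eqs.~(\ref{law})--(\ref{weight}). We match a Bessel-type region to a WKB region, as in Ref.~\cite{GF}. The treatment of the recurrence follows the ideas of discrete WKB theory \cite{GBV}, and we give the estimates we need.

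Take any sequence $(\alpha,\lambda)$ with $S\to\infty$, or equivalently $N\to\infty$. To prove uniformity it suffices to treat subsequences along which $\theta$ and $S$ (mod $2\pi$) converge. Constants depend only on $\epsilon$, and $X\asymp Y$ means $cY\le X\le CY$. We let $N\to\infty$ at a fixed large number $L$, and then let $L\to\infty$.

For $p\ge1+2\sqrt\epsilon$ we have $1/2\le p\kappa'/\kappa\le3/2$ and $|\kappa''|\le C\kappa/p^2$. Hence $1-\kappa\asymp(N-p)/N$ for $p<N$. The definition of $p_*$ gives $cN^{1/2}\le p_*\le CN^{3/5}$ and $\kappa(p_*)\ge1/p_*$.

{\it Step 1: elimination of the closed sites.} On open sites $n\ge2$, Eq.~(\ref{chain}) becomes
\begin{equation*}
\frac{A(n)}{g^2}u_n=\frac{u_n+u_{n+2}}{B(n+1)}+\frac{u_n+u_{n-2}}{B(n-1)} .
\end{equation*}
Define
\begin{align*}
\delta(p)&=\ln\frac{B(p+1)}{\sqrt{B(p)B(p+2)}},\\
\beta(p)&=\sqrt{B(p)}\,\exp\sum_{j\ge0}(-1)^j\delta(p+2j).
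\end{align*}
Then $\beta(p)\beta(p+2)=B(p+1)$. Since $\delta'=O(p^{-3})$, pairing consecutive terms gives $\beta=\sqrt B\,[1+O(p^{-2})]$. The sequence $h_n=u_n/\beta(n)$ therefore obeys
\begin{align}
&h_{n+2}+h_{n-2}=Q_nh_n,\nonumber\\
&Q_n=4\kappa^2-2+O\big((1+\kappa^2)/n^2\big).\label{h}
\end{align}

{\it Step 2: the turning point.} Let $\Delta=[(\kappa^2)'(N)]^{-1/3}\asymp N^{1/3}$ and $n=N+\Delta v$. Then $\Delta^2(Q_n-2)/4\to v$, uniformly for bounded $v$. Equation (\ref{h}) is thus a consistent difference scheme, of step $2/\Delta$, for the Airy equation. On bounded intervals its solutions and their difference quotients converge whenever the initial data do.

For all $v\ge1$ we have $Q_n>2$. There the decaying solution has one sign, which we take positive, and it decreases. Normalize its initial data at $v=0$ to have the length of $(\text{Ai}(0),\text{Ai}'(0))$. Any limit is then a positive, bounded solution on $v\ge1$. Hence $h_n\to\text{Ai}(v)$.

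{\it Step 3: the oscillatory region} $Lp_*\le n\le N-L\Delta$. Put $x(p)=\arccos\kappa$ and $\ell=\min(p,N-p)$, and define
\begin{equation*}
\Phi(p)=\int_p^Nx(p')\,dp',\qquad Z(p)=\frac{e^{i\Phi(p)}}{\sqrt{\sin2x}} .
\end{equation*}
The bounds on $\kappa$ give $|x'|\le C\sin2x/\ell$ and $|x''|\le C\sin2x/\ell^2$. Taylor expansion then yields
\begin{equation*}
\frac{Z(n\pm2)}{Z(n)}=e^{\mp2ix}\big[1-2ix'\mp2x'\cot2x+O(\ell^{-2})\big].
\end{equation*}
The terms in $x'$ cancel in the sum, so
\begin{equation*}
Z(n+2)+Z(n-2)=[Q_n+O(\ell^{-2})]Z(n).
\end{equation*}

Define a complex amplitude $X_n$ by $h_n=\text{Re}[X_nZ(n)]$ and $h_{n+2}=\text{Re}[X_nZ(n+2)]$. The Wronskian
\begin{equation*}
Y_n=h_nZ(n+2)-h_{n+2}Z(n)
\end{equation*}
equals $-iX_n^*[1+O(1/\ell)]$. Also $Y_n-Y_{n-2}=O(\ell^{-2})h_nZ(n)$, and therefore
\begin{equation*}
|Y_n-Y_{n-2}|\le\frac{C|Y_n|}{\ell^2\sin2x}.
\end{equation*}
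For $n\le N/2$ we have $\sin2x\ge c/p_*$, so the coefficients on the right sum to $O(1/L)$. For $n\ge N/2$ we have $\sin2x\asymp(\ell/N)^{1/2}$, and they sum to $O(L^{-3/2})$. Thus $X_n$ is constant up to a factor $1+O(1/L)$.

At $v=-L$ we have $\Phi\to\frac23L^{3/2}$ and $\Delta\sin2x\to2\sqrt L$. We use
\begin{equation*}
\text{Ai}(-L)=\frac{\cos(\frac23L^{3/2}-\frac\pi4)+O(L^{-3/2})}{\sqrt\pi\,L^{1/4}}
\end{equation*}
and the corresponding expansion of $\text{Ai}'$ \cite{DLMF}. After a positive rescaling that does not depend on $L$, these give
\begin{equation}
X_n=e^{-i\pi/4}[1+O(1/L)+o(1)]\label{X}
\end{equation}
throughout the region.

{\it Step 4: the node region.} For open $n$ define
\begin{equation*}
U_n=(-1)^{\frac{n-s}2}u_n,\qquad V_{n+1}=(-1)^{\frac{n-s}2}\frac{2g\,u_{n+1}}{p_*A(p_*)} .
\end{equation*}
Equation (\ref{chain}) becomes, exactly,
\begin{align*}
V_{n+1}-V_{n-1}&=\frac2{p_*}\,\eta\Big(\frac n{p_*}\Big)U_n,\\
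U_{n+2}-U_n&=-\frac2{p_*}\,\frac{(n+1)^2+4\epsilon}{p_*^2}\,V_{n+1}.
\end{align*}
This is a consistent scheme for Eq.~(\ref{node}) with step $2/p_*$.

Near $t=L$ we have $\Phi(n)=S-n\pi/2+\zeta(t)+o(1)$. Also $\beta/\sqrt{\sin2x}$ tends, up to a positive constant, to $\rho^{1/4}$. Both relations hold for the difference quotients as well. Put $S_s=S-s\pi/2$ and drop the constant. Since $U_n$ and $U_{n+2}$ share the amplitude $X_n$, we obtain
\begin{align*}
\rho^{-1/4}U&=\text{Re}\,[X_ne^{i(S_s+\zeta)}]+o(1),\\
\rho^{1/4}V&=\text{Re}\,[(-i-W)X_ne^{i(S_s+\zeta)}]+o(1).
\end{align*}
Here $W=O(L^{-2})$. We insert Eq.~(\ref{X}), compare with Appendix B, and let $L\to\infty$. Uniformly for bounded $t\ge0$,
\begin{equation}
(U,V)=\text{Re}\big[e^{i(S_s-\pi/4)}(\mathcal U,\mathcal V)\big]+o(1).\label{UV}
\end{equation}
In particular, on the first few sites,
\begin{align*}
U&=|\mathcal U(0)|\sin(S_s+\gamma_-)+o(1),\\
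V&=|\mathcal V(0)|\sin(S_s-\gamma_+)+o(1).
\end{align*}

For $s=0$, the relation preceding Eq.~(\ref{cf}) reads $p_*A(p_*)a_\text{eff}=U_0/(V_1-\theta U_0/p_*)$. This proves Eq.~(\ref{law}).

The threshold conditions are $V_1=\theta U_0/p_*$ for the class $0+$, $U_0=0$ for $0-$, $U_1=-4\epsilon V_0/p_*^3$ for $1+$, and $V_0=0$ for $1-$. They give Eq.~(\ref{quant}) modulo $\pi$.

{\it Step 5: the integers.} Let $\mu_k^s$ be the thresholds of the problem with $u_s=0$. By Sturm's oscillation theorem \cite{Teschl}, the number of them below $\lambda$ is the number of sign changes in $u_s,u_{s+2},\dots$. Suppose that $\sin(S_s+\gamma_-)$ has a nonzero limit. Choose a large $L$ for which the cosines at both matching points are bounded away from zero. Let $n_1$ be the open site nearest to $Lp_*$.

For $v\ge-L$ the sign changes are the zeros of Ai. In the oscillatory region, $h_n$ has the sign of $\cos[\Phi(n)+\arg X_n]$. In one step $\Phi$ changes by less than $\pi$. The small change from $X_n$ to $X_{n+2}$ preserves $h_{n+2}$, so it crosses no zero of the cosine. The number of sign changes on $n\ge n_1$ is therefore
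\begin{equation*}
\Big\lfloor\frac{S_s+\zeta(L)+\pi/4}\pi\Big\rfloor-\frac{n_1-s}2 .
\end{equation*}

On $s\le n\le n_1$, $u_n$ changes sign at each of the $(n_1-s)/2$ steps, except where $U$ does. By Eq.~(\ref{UV}) and the monotonicity of $\arg\mathcal U$, the number of these exceptions is
\begin{equation*}
\Big\lfloor\frac{S_s+\zeta(L)+\pi/4}\pi\Big\rfloor-\Big\lfloor\frac{S_s+\gamma_-}\pi\Big\rfloor .
\end{equation*}
The total number of sign changes is thus $\lfloor(S_s+\gamma_-)/\pi\rfloor$.

Next,
\begin{equation*}
\lambda\frac{dS}{d\lambda}=\frac12\int_0^N\frac{\kappa\,dp}{\sqrt{1-\kappa^2}}\asymp N .
\end{equation*}
A bounded change of $S$ therefore changes $\lambda$ by a factor $1+O(1/N)$. It changes $\theta$ by $o(1)$ and $\bar a$ by a factor $1+o(1)$. It also changes $dS/d\lambda$ by a factor $1+o(1)$, by dominated convergence in the variable $p/N$. It follows that $S_s(\mu_k^s)=k\pi-\gamma_-+o(1)$.

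Now $\mu_k^0=\lambda_k^{0-}$, and deleting a site gives $\mu_{k-1}^1<\lambda_k^{1-}<\mu^1_k$. Together with Eqs.~(\ref{interlace}) and (\ref{ineq}), these relations fix all four integers in Eq.~(\ref{quant}).

{\it Step 6: the strengths.} Evaluate $\bar a$ and $S'=dS/d\lambda$ at $\lambda_k^{0+}$, and set
\begin{equation*}
R_k(z)=a_\text{eff}(\lambda_k^{0+}+z/S')/\bar a .
\end{equation*}
By Eq.~(\ref{poles}), $R_k=\sum_jr_j/(z-z_j)$ with $r_j>0$. The residue at $z=0$ is $w_k^{0+}\lambda_k^{0+}S'/(\alpha\bar a)$. By Eq.~(\ref{quant}), all other poles have $|z_j|>3$ for large $k$. By Eq.~(\ref{law}),
\begin{equation*}
R_k(z)\to\frac{\sin(z+\gamma_++\gamma_-)}{\sin z}
\end{equation*}
uniformly on $[1,2]$.

The mean value theorem gives a point $z_*\in[1,2]$ at which $-R_k'=\sum_jr_j/(z_*-z_j)^2$ is bounded. On the annulus $1/2<|z|<5/2$ we have $|z-z_j|\ge c|z_*-z_j|$, so $R_k$ is uniformly bounded there. By Vitali's theorem the convergence extends to the circle $|z|=1$. The residue at zero therefore tends to $\sin(\gamma_++\gamma_-)$, which is Eq.~(\ref{weight}).

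\end{document}
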